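\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\frakp}{{\mathfrak{p}}}
\newcommand{\frakq}{{\mathfrak{q}}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Ann}{Ann}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The Forster--Swan bound for algebras]
{A short proof of the Forster--Swan bound for algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
First and Reichstein showed that a finite algebra over a Noetherian ring
$R$ is generated by $n+d$ elements if $\dim\Max R=d$ and its fibres over
the maximal ideals are generated by $n$ elements. We give a short,
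self-contained proof. We count, in each fibre, the generators still
missing from a given set, and this reduces the argument to lowering a
single integer. The same proof yields the analogue for algebras of Swan's
refined bound, conjectured by Kravchenko, Mazur and Petrenko.
\end{abstract}

\maketitle

\section{Introduction}

In this note $R$ is a commutative ring with $1$ whose maximal spectrum
$X:=\Max R$ is a Noetherian space. Every Noetherian ring has this
property. The dimension of a space is the supremum of the lengths of
chains of irreducible closed subsets; irreducible sets are nonempty.
We write $R(\frakp)$ for the residue field at a prime $\frakp$, and
$M(\frakp):=M\otimes_RR(\frakp)$ for the fibre of an $R$-module $M$.
The following bound is due to Forster for Noetherian rings of Krull
dimension $d$, and to Swan in the form stated.

\begin{thm}[\cite{forster,swan}]\label{thm.forster}
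Let $\dim X=d$. A finitely generated $R$-module $M$ with
$\dim_{R(\frakp)}M(\frakp)\leq n$ for all $\frakp\in X$ has a generating
set of at most $n+d$ elements.
\end{thm}

By a \emph{finite $R$-algebra} we mean a finitely generated $R$-module
with an arbitrary $R$-bilinear product. A subalgebra is a submodule closed
under the product. First and Reichstein proved the following theorem for
Noetherian $R$. It contains Theorem~\ref{thm.forster} as the case of the
zero product.

\begin{thm}[{\cite[Theorem~1.2]{fr}}]\label{thm.main}
Let $\dim X=d$ and let $A$ be a finite $R$-algebra. If for each
$\frakp\in X$ the $R(\frakp)$-algebra $A(\frakp)$ has a generating set of
at most $n$ elements, then the $R$-algebra $A$ has a generating set of at
most $n+d$ elements.
\end{thm}

Earlier, Kravchenko, Mazur and Petrenko \cite[Section~5]{kmp}, extending
an argument of Lenstra, had treated associative unital algebras over rings
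of dimension at most $1$. Later, First, Reichstein and Williams \cite{frw}
gave a geometric proof in the case where $R$ is of finite type over an
infinite field $k$ and $A$ is a form of a finite-dimensional $k$-algebra.

The classical proof of Theorem~\ref{thm.forster} picks an element $a$ and
passes to $M/Ra$. This step is not available for algebras, since one
cannot divide by a subalgebra. The proof in \cite{fr} instead builds a
partition of $X$ into $n+1$ locally closed pieces. The partition is revised
recursively whenever an element is chosen. One has to keep track of the
dimensions of the pieces and, at each point, of a subsequence of the chosen
elements that extends to a generating $n$-tuple of the fibre.

Our observation is that none of this history needs to be kept. It is enough
to know the number $\mu_S(\frakp)$ of generators of $A(\frakp)$ still
missing once a set $S$ has been chosen. The function $\mu_S$ is upper
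semicontinuous because the sets $\{\mu_S\geq i\}$ are intersections of
supports, and it can stand in for the fibre dimension of the missing
quotient. The theorem for algebras then takes no more work than the theorem
for modules, which we do not use.

The other ingredients are not new. Descending induction on the largest
value of ``dimension plus local number of generators'' is the method of
Forster and Swan; see \cite[Theorems~5.7 and~5.8]{matsumura}. Completing
partial generating sets in finitely many fibres by the Chinese Remainder
Theorem is also the basic step of \cite{fr}. Forerunners of
Lemma~\ref{lem.closed} below appear in \cite[Section~2]{kmp} and
\cite[Section~2]{fr}. We assume no result from these papers in the proof.
We add two comments on its scope.

(i) The proof uses only two properties of the subalgebra generated by a set
$T\subseteq A$: it is a submodule, and for $\frakp\in X$ its image in
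$A(\frakp)=A/\frakp A$ is the subalgebra generated by the image of $T$.
Both persist if the product is replaced by any family of operations
$A^k\to A$ ($k\geq0$) that descend to the quotients $A/\frakp A$. Thus we
also obtain the variants in \cite[Section~1]{fr} for unital algebras,
algebras with an extra module structure, and multialgebras.

(ii) The proof gives a sharper bound, in which the number of generators is
allowed to grow along subsets of small dimension. This is spelled out in
Section~\ref{sect.applications}.

\section{Preliminary Lemmas}\label{sect.prelim}

Fix a finite $R$-algebra $A$. For $S\subseteq A$, let $\gen{S}$ be the
subalgebra generated by $S$. For $\frakp\in X$, define
\[
\mu_S(\frakp):=
\begin{array}{l}
\text{the least number of elements of $A(\frakp)$ which,}\\
\text{together with the image of $S$, generate $A(\frakp)$.}
\end{array}
\]
This number is finite, and it does not increase when $S$ is enlarged.

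\begin{lem}\label{lem.closed}
For each $i\geq1$ the set $\{\mu_S\geq i\}$ is closed in $X$. If
$\mu_S=0$ on $X$, then $S$ generates $A$.
\end{lem}

\begin{proof}
The image of a set $T\subseteq A$ fails to generate $A(\frakp)$ exactly
when $\gen{T}+\frakp A\neq A$. By Nakayama's Lemma for the finitely
generated module $A/\gen{T}$, this means that
$\frakp\supseteq\Ann(A/\gen{T})$. Since $A\to A(\frakp)$ is onto, we get
\begin{equation}\label{eq.closed}
\{\mu_S\geq i\}=\bigcap_{T\subseteq A,\ |T|<i}
\bigl\{\frakp\in X:\frakp\supseteq\Ann(A/\gen{S\cup T})\bigr\},
\end{equation}
which is closed. If this set is empty for $i=1$, then $\Ann(A/\gen{S})$
lies in no maximal ideal, so $\gen{S}=A$.
\end{proof}

\begin{lem}\label{lem.lower}
If $\mu_S>0$ on a finite set $P\subseteq X$, then there is $a\in A$ with
$\mu_{S\cup\{a\}}<\mu_S$ on $P$.
\end{lem}

\begin{proof}
For each $\frakp\in P$, take $\mu_S(\frakp)$ elements that complete the
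image of $S$ to a generating set of $A(\frakp)$, and let $b_\frakp$ be one
of them. By the Chinese Remainder Theorem, some $a\in A$ has image
$b_\frakp$ in $A(\frakp)$ for every $\frakp\in P$.
\end{proof}

\section{Proof of Theorem~\ref{thm.main}}\label{sect.proof}

An \emph{obstruction} for $S$ is a pair $(C,i)$, where $C\subseteq X$ is
irreducible and closed, $i\geq1$ is an integer, and $\mu_S\geq i$ on $C$.
Its \emph{weight} is $\dim C+i$. In the situation of
Theorem~\ref{thm.main}, every obstruction for $S=\emptyset$ has
$\dim C\leq d$ and $i\leq n$. So the theorem is the case $S=\emptyset$,
$m=n+d$ of the following statement.

\begin{prp}\label{prp.main}
Let $m\geq0$ be an integer. If all obstructions for $S$ have weight at most
$m$, then $S$ and at most $m$ further elements generate $A$.
\end{prp}

\begin{proof}
We use induction on $m$. If $m=0$, then no pair $(\{\frakp\},1)$ is an
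obstruction. Hence $\mu_S=0$, and $S$ generates $A$ by
Lemma~\ref{lem.closed}.

Let $m\geq1$. In an obstruction $(C,i)$ of weight $m$, neither $C$ nor $i$
can be enlarged. That is, $C$ is an irreducible component of the closed set
$\{\mu_S\geq i\}$, and $\mu_S=i$ at some point of $C$. Since $X$ is
Noetherian and $i\leq m$, there are only finitely many obstructions of
weight $m$. Choose such a point for each of them, and use
Lemma~\ref{lem.lower} to find $a\in A$ with $\mu_{S\cup\{a\}}<\mu_S$ at all
the chosen points. Then none of these pairs is an obstruction for
$S\cup\{a\}$. No new obstruction arises, because
$\mu_{S\cup\{a\}}\leq\mu_S$. Thus all obstructions for $S\cup\{a\}$ have
weight at most $m-1$, and the induction hypothesis applies.
\end{proof}

This proves Theorem~\ref{thm.main}.

\section{Applications}\label{sect.applications}

Let $J$ be the set of primes of $R$ that are intersections of maximal
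ideals. For $\frakq\in J$, put $d(\frakq):=\dim\Max(R/\frakq)$, and let
$r(\frakq)$ be the least number of generators of the $R(\frakq)$-algebra
$A(\frakq)$. The next result is the analogue for algebras of Swan's refined
bound \cite[Theorem~5.8]{matsumura}. Such an analogue was conjectured, for
associative unital algebras, in \cite[Section~5]{kmp}. The proof below
applies verbatim to generation as a unital algebra.

\begin{cor}\label{cor.swan}
Let $m\geq0$ be an integer such that $d(\frakq)+r(\frakq)\leq m$ for every
$\frakq\in J$ with $r(\frakq)>0$. Then $A$ has a generating set of at most
$m$ elements.
\end{cor}

\begin{proof}
Let $(C,i)$ be an obstruction for $\emptyset$, and put
$\frakq:=\bigcap_{\frakp\in C}\frakp$. As $C$ is irreducible and closed,
$\frakq$ is prime and $C\cong\Max(R/\frakq)$. So $\frakq\in J$ and
$\dim C=d(\frakq)$. By Proposition~\ref{prp.main}, it remains to check that
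$i\leq r(\frakq)$.

Suppose that fewer than $i$ elements generate $A(\frakq)$. After clearing
denominators, they form the image of a set $T\subseteq A$ with $|T|<i$.
Then $(A/\gen{T})\otimes_RR(\frakq)=0$, so
$\Ann(A/\gen{T})\not\subseteq\frakq$ by Nakayama's Lemma. But by
\eqref{eq.closed}, this annihilator lies in every $\frakp\in C$, a
contradiction.
\end{proof}

For \'etale algebras, finite residue fields can force $n$ to be large; see
\cite[Remark~4.3]{fr}. Corollary~\ref{cor.swan} shows that this cost need
not be added to the dimension.

\begin{cor}\label{cor.etale}
Let $\dim X=d$, let $A$ be a finite \'etale $R$-algebra, and put
$n:=\max_{\frakp\in X}r(\frakp)$. Then $A$ has a generating set of at most
$\max\{n,d+1\}$ elements. In particular, if $n>d$, then the least number of
generators of $A$ is exactly $n$.
\end{cor}

\begin{proof}
If $\frakq\in J$ is maximal, then $d(\frakq)+r(\frakq)\leq n$. Otherwise
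$R/\frakq$ is a domain but not a field, so $R(\frakq)$ is infinite. An
\'etale algebra over an infinite field is generated by one element (see,
e.g., \cite[Corollary~4.2(d)]{fr}), so $d(\frakq)+r(\frakq)\leq d+1$. Now
apply Corollary~\ref{cor.swan}. The last assertion holds because generators
of $A$ map to generators of each fibre.
\end{proof}

\begin{thebibliography}{9}

\bibitem{fr}
U.~A. First and Z.~Reichstein,
\emph{On the number of generators of an algebra},
C. R. Math. Acad. Sci. Paris \textbf{355} (2017), no.~1, 5--9;
arXiv:1610.08156.

\bibitem{frw}
U.~A. First, Z.~Reichstein and B.~Williams,
\emph{On the number of generators of an algebra over a commutative ring},
arXiv:2012.07900.

\bibitem{forster}
O.~Forster,
\emph{\"Uber die Anzahl der Erzeugenden eines Ideals in einem Noetherschen
Ring}, Math. Z. \textbf{84} (1964), 80--87.

\bibitem{kmp}
R.~V. Kravchenko, M.~Mazur and B.~V. Petrenko,
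\emph{On the smallest number of generators and the probability of
generating an algebra},
Algebra Number Theory \textbf{6} (2012), no.~2, 243--291; arXiv:1001.2873.

\bibitem{matsumura}
H.~Matsumura,
\emph{Commutative Ring Theory},
Cambridge Studies in Advanced Mathematics~8, Cambridge University Press,
1986.

\bibitem{swan}
R.~G. Swan,
\emph{The number of generators of a module},
Math. Z. \textbf{102} (1967), 318--322.

\end{thebibliography}

\end{document}
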